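\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\N}{\mathrm N}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\title[The probability of generating an algebra]{The probability of generating an algebra over an arbitrary finitely generated ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

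\begin{document}

\begin{abstract}
Kravchenko, Mazur and Petrenko computed the probability that $k$ random elements generate an algebra which is free of finite rank over an order in a number field. We prove that their Euler product is valid over every finitely generated commutative ring, in any dimension and characteristic, for every algebra which is finitely generated as a module. Random elements are values of random polynomials of large degree. Degree and height may grow at unrelated speeds, and the coefficients may even be confined to $\{0,1\}$. We extend the Ekedahl--Poonen formula for coprime values of polynomials in the same way. For commutative algebras over an order we also drop finiteness as a module: for every $k$, the probability of generating a finitely generated algebra equals the probability of generating its profinite completion. For example, $k$ random polynomials generate the ring $\Z[t]$ with positive probability exactly when $k\geq 4$.
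\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be an order in a number field and let $A$ be an $R$-algebra which is free of finite rank. Choose $k$ elements of $A$ by drawing their integer coordinates from a large cube. The main theorem of Kravchenko, Mazur and Petrenko \cite[Theorem 3.2]{KMP} says that they generate $A$ with probability tending to
\begin{equation}\label{euler}
\prod_{\m}\frac{g_k(\m,A)}{|A/\m A|^k}.
\end{equation}
Here $\m$ runs over the maximal ideals of $R$, and $g_k(\m,A)$ counts the generating $k$-tuples of the $R/\m$-algebra $A/\m A$. The product makes sense whenever $R$ is a finitely generated commutative ring and $A$ is a finitely generated $R$-module. We show that it gives the right answer in this generality. Here are three consequences of our results. Each probability is a limit as the degree tends to infinity.

\begin{itemize}
\item For $k\geq d+3$, the $\Z[t_1,\dots,t_d]$-algebra $\M_2(\Z[t_1,\dots,t_d])$ is generated by $k$ random matrices with probability $\displaystyle\frac1{\zeta(k-d-1)\zeta(k-d)}$.
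\item For $n\geq d+2$, the unit ideal of $\Z[t_1,\dots,t_d]$ is generated by $n$ random polynomials with coefficients in $\{0,1\}$ with probability $\displaystyle(1-2^{-n})\frac{\zeta(n)}{\zeta(n-d)}$.
\item The ring $\Z[t]$ is generated by $k$ random elements with probability $0$ if $k\leq3$, and with an explicit positive probability if $k\geq4$.
\end{itemize}

We now say what a random element is.

\begin{definition}\label{random}
Let $\mu=(\mu_D)_{D\geq2}$ be a sequence of probability distributions on $\Z$, with $\mu_D$ supported in $[-H,H]$ for an integer $H=H_D\geq2$. We consider two types of sequences.
\begin{enumerate}[\rm (i)]
\item \emph{Uniform type}: $\mu_D$ is uniform on $[-H,H]\cap\Z$, and $H_D\to\infty$ at any speed.
\item \emph{Balanced type}: $\log H_D=o(\sqrt D)$, and there is $\eta>0$ such that
\begin{equation}\label{balance}
\mu_D(c+p\Z)\leq1-\eta\quad\text{for all $D$, all $c\in\Z$ and all primes $p$.}
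\end{equation}
\end{enumerate}
A \emph{random polynomial} is $F=\sum_{|\alpha|\leq D}\xi_\alpha t^\alpha\in\Z[t_1,\dots,t_r]$, where the $\xi_\alpha$ are independent with distribution $\mu_D$. If $\tau=(\tau_1,\dots,\tau_r)$, $r\geq 1$, generates a commutative ring $R$, we call $F(\tau)$ a \emph{random element} of $R$. The pair $(\mu,\tau)$ is \emph{admissible} if $\mu$ has uniform type, or if $\mu$ has balanced type and $\tau_1R+\dots+\tau_rR=R$.
\end{definition}

The last condition is there because $F(\tau)$ is congruent to the constant term of $F$ modulo the ideal $(\tau)$.

In Theorem \ref{algebras} we prove that, for every admissible pair, the probability of generating $A$ tends to \eqref{euler}. Nothing is assumed about $R$ beyond finite generation, and $A$ need not be free or projective. As in \cite{KMP}, the theorem is deduced from a formula for the probability that the values of given polynomials generate the unit ideal. This is Theorem \ref{main}, which covers non-admissible pairs too.

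In Section \ref{infinite} we turn to algebras of infinite rank. There \eqref{euler} is replaced by the following quantity; compare \cite{SS}.

\begin{definition}
$P_k(A,R)$ is the infimum, over the ideals $I$ of finite index in $A$, of the proportion of $k$-tuples in $A/I$ which generate $A/I$ as an $R$-algebra.
\end{definition}

Thus $P_k(A,R)$ is the probability that $k$ Haar-random elements generate the profinite completion of $A$ topologically. By Nakayama's lemma and the Chinese Remainder Theorem it is the product of the numbers $P_k(A/\m A,R/\m)$, so it equals \eqref{euler} if $A$ is a finitely generated module. In Theorem \ref{rings} we show that $P_k(A,R)$ is the limiting probability of generating $A$ itself, for every finitely generated commutative algebra $A$ over an order and every $k$. We do not settle this for non-commutative algebras of infinite rank (Question \ref{open}).

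Over $\Z$, the formula for coprime values goes back to Ekedahl \cite{Ek} and Poonen \cite{Po1}, who also treats $\F_q[t]$. It is proved for orders in \cite[Theorem 3.3]{KMP} and over global fields in \cite[Theorem 4.1]{BDW}; see \cite{Bh,BSW} for quantitative forms of the sieve. In these results the base ring has dimension one. In higher dimension, the closest work known to us concerns common zeros of random polynomials. These were studied over finite fields by Poonen \cite{Po2} and Bucur and Kedlaya \cite{BK}, and over $\Z$, with the height tending to infinity before the degree, by Bruce and Erman \cite{BE}. Kozma and Zeitouni \cite{KZ} showed that $d+1$ random polynomials in $d$ variables with coefficients $\pm1$ rarely have a common complex zero. The nearest relative of Theorem \ref{rings} is Nguyen's Whitney embedding theorem over finite fields \cite{Ng}. Condition \eqref{balance} is taken from the theory of random integral matrices \cite{NW}.

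The main difficulty is that a random element with small coefficients is far from equidistributed modulo most maximal ideals. We use equidistribution only modulo fixed ideals. For the rest, we bound the \emph{number} of maximal ideals at which a random element is concentrated, by applying the arithmetic B\'ezout inequality to auxiliary random polynomials of small degree (Lemma \ref{count}). For $R=\Z$ this is in the spirit of Gallagher's larger sieve \cite{Ga}. The division into ranges follows \cite{Po2}, and B\'ezout's theorem is combined with anti-concentration in \cite{KZ}.

\section{Preliminary results}

Write $\A^m=\Spec\Z[t_1,\dots,t_m]$ and let $O=V(t_1,\dots,t_m)$ be its origin. We put $O_\mu=\emptyset$ for the uniform type and $O_\mu=O$ for the balanced type. The generators $\tau$ identify $\Spec R$ with a closed subset of $\A^r$. Note that \eqref{balance} holds for the uniform type with $\eta=1/3$.

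A point $x\in\A^m$, closed or not, has a residue field $\kappa(x)$ of characteristic $p(x)$. In characteristic zero we read $1/p(x)$ as $0$. A closed point has a finite residue field, whose cardinality $\N(x)$ is its \emph{norm}. Only finitely many closed points have norm below a given bound. For $g\in\Z[t]$, let $\|g\|$ be the sum of the absolute values of its coefficients; we set $\|0\|=1$ and $\deg0=0$. Constants implied by $\ll$ may depend on $\eta$ and on the fixed rings and schemes, but never on $D$.

\begin{lemma}\label{equi}
Let $I$ be an ideal of finite index in $R$ with $V(I)\cap O_\mu=\emptyset$. As $D\to\infty$, the distributions of $F(\tau)-F(0)$ and of $F(\tau)$ in the balanced case, and that of $F(\tau)$ in the uniform case, tend to the uniform distribution on $R/I$.
\end{lemma}

\begin{proof}
Let $\chi$ be a non-trivial additive character of $R/I$. The corresponding Fourier coefficient is $\prod_\alpha\E\,\chi(\tau^\alpha)^{\xi_\alpha}$. Some monomial has $\chi(\tau^\alpha)\neq1$, and in the uniform case its factor tends to $0$.

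In the balanced case $(\tau)^n+I=R$ for all $n$, so $z=\chi(\tau^\alpha)\neq1$ for infinitely many $\alpha$. If $\xi,\xi'$ are independent with distribution $\mu_D$, then $z^{\xi-\xi'}\neq1$ with probability at least $\eta$. Since the order of $z$ divides $|R/I|$, the number $|\E z^\xi|^2=\E\re z^{\xi-\xi'}$ is bounded away from $1$. So the product tends to $0$, with or without the factor $\alpha=0$.
\end{proof}

The dimension of a finitely generated domain is the transcendence degree of its fraction field, plus one in characteristic zero. If $Y$ has finite type over $\Z$ and $\dim Y\geq1$, then
\begin{equation}\label{zeta}
\sum_{y\in Y\text{ closed}}\N(y)^{-s}<\infty\quad\text{if and only if}\quad s>\dim Y;
\end{equation}
see \cite[\S1]{Se}.

\begin{lemma}\label{dimension}
Let $X$ be open in $\Spec R$ and let $Z$ be closed in $X\times\A^n$. For a closed point $x\in X$ let $\nu(x)$ be the number of $\kappa(x)$-points of the fibre of $Z$ over $x$. If $\prod_x(1-\nu(x)\N(x)^{-n})>0$, then $\dim Z<n$.
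\end{lemma}

\begin{proof}
Suppose that $Z'$ is a component with $\dim Z'\geq n$. Let $W$ be the closure of its image in $X$, and put $w=\dim W$ and $f=\dim Z'-w$. If $w=0$, then $Z'$ is an entire fibre and one factor is zero.

Let $w\geq1$. After shrinking $W$, all fibres of $Z'\to W$ have dimension at most $f$. They have bounded degree, hence $\ll q^f$ points over a field with $q$ elements. In the divergent series $\sum_{z\in Z'}\N(z)^{-\dim Z'}$, the closed points whose residue field is larger than that of their image contribute
\[\ll\sum_{x\in W}\sum_{e\geq2}\N(x)^{-ew}<\infty.\]
The other points contribute at most $\sum_x\nu(x)\N(x)^{-n}$. This series therefore diverges, and the product is zero.
\end{proof}

We will use the arithmetic B\'ezout inequality in the following form.

\begin{lemma}\label{bezout}
One can attach a number $\sigma(\Gamma)\geq1$ to every irreducible closed set $\Gamma\subseteq\A^m$ so that, for every $g\in\Z[t]$, the irreducible components $\Gamma'$ of $\Gamma\cap V(g)$ satisfy
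\[\sum_{\Gamma'}\sigma(\Gamma')\leq\max(1,\deg g+\log\|g\|)\,\sigma(\Gamma).\]
If $\Gamma$ lies over a prime $p$, then also $\sum\deg\Gamma'\leq\max(1,\deg g)\deg\Gamma$, with degrees taken over $\F_p$.
\end{lemma}

\begin{proof}
The last claim is the usual B\'ezout inequality. For a cycle $Z$ on $\mathbb P^m_\Z$, let $d(Z)$ be the degree of its generic fibre and $h(Z)$ its Faltings height for the Fubini--Study metric. We need three facts from \cite[\S3.2]{BGS}. The height is additive, and non-negative on effective cycles. If $Z$ lies over $p$, then $h(Z)=\deg Z\cdot\log p$. If $Z$ is integral and $G$ is an integral form of degree $e$ not vanishing on $Z$, then
\[h(Z\cdot\operatorname{div}G)\leq e\,h(Z)+d(Z)\log\max_{|z|=1}|G(z)|,\]
with the maximum over the unit sphere of $\mathbb C^{m+1}$.

Put $\sigma(\Gamma)=2(h+d)(\overline\Gamma)\geq2\log2$. If $g$ vanishes on $\Gamma$ there is nothing to prove. Otherwise take for $G$ the homogenization of $g$. The maximum above is at most $\|g\|$, and $d(Z\cdot\operatorname{div}G)\leq e\,d(Z)$.
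\end{proof}

\section{The density of generating tuples over a finitely generated ring}

Let $R$ be a commutative ring generated by $\tau$, and let $A$ be an $R$-algebra spanned as a module by $e_1,\dots,e_\ell$. A random element of $A$ is $\sum c_je_j$, where the $c_j$ are independent random elements of $R$.

\begin{theorem}\label{algebras}
If $(\mu,\tau)$ is admissible and $k\geq1$, the probability that $k$ independent random elements generate the $R$-algebra $A$ tends, as $D\to\infty$, to
\[\prod_{\m}\frac{g_k(\m,A)}{|A/\m A|^k}.\]
\end{theorem}

In particular the limit does not depend on $\mu$, $\tau$ or the $e_j$, and $A$ has $k$ generators whenever the product is positive. For projective algebras over orders, both this implication and a suitable notion of density are asked for in \cite[Question 5.6]{KMP}. The theorem follows from the next one, which is proved in Section \ref{proof}.

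\begin{theorem}\label{main}
Let $\mu$ be of either type, let $f_1,\dots,f_s\in R[z_1,\dots,z_n]$, and let $\nu(\m)$ be the number of common zeros of the $f_i$ in $(R/\m)^n$. Let $a=(a_1,\dots,a_n)$ consist of independent random elements of $R$. Then
\[\Pr\bigl(f_1(a)R+\dots+f_s(a)R=R\bigr)=b_D\prod_{\m\notin O_\mu}\left(1-\frac{\nu(\m)}{\N(\m)^n}\right)+o(1),\]
where $b_D$ is the probability that no maximal ideal in $O_\mu$ contains all the $f_i(a)$. If $(\mu,\tau)$ is admissible, then $b_D=1$ and the product is over all maximal ideals of $R$.
\end{theorem}

The number $b_D$ involves only the constant terms of the random polynomials.

\begin{proof}[Proof of Theorem \ref{algebras}]
Take $n=k\ell$ variables $z_{ij}$. Let $Q$ be the quotient module of $A\otimes_RR[z]$ by the $R[z]$-subalgebra generated by the $k$ elements $\sum_jz_{ij}e_j$. It is finitely generated. Let $f_1,\dots,f_s$ generate its annihilator.

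For any specialization $R[z]\to S$, the module $Q\otimes S$ is the quotient of $A\otimes_RS$ by the subalgebra generated by the specialized tuple. It vanishes if and only if the images of the $f_i$ generate the unit ideal of $S$. Apply this to $S=R$ and to $S=R/\m$. The surjection $(R/\m)^\ell\to A/\m A$ has fibres of equal size, so $1-\nu(\m)\N(\m)^{-n}=g_k(\m,A)|A/\m A|^{-k}$. Now use Theorem \ref{main}.
\end{proof}

Neither associativity nor a unit was used, so the theorem applies equally to Lie algebras and to modules.

\begin{example}
For $R=\Z[t_1,\dots,t_d]$ and $s>d+1$ we have $\prod_\m(1-\N(\m)^{-s})=\zeta(s-d)^{-1}$. By \cite[\S7.1]{KMP}, the proportion of generating $k$-tuples in $\M_2(\F_q)$ is $(1-q^{1-k})(1-q^{-k})$. This gives the first formula of the introduction. For the second, take $f_i=z_i$ and $\mu_D$ uniform on $\{0,1\}$. Then $b_D=1-2^{-n}$, and omitting the origin multiplies the product by $\zeta(n)$.
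\end{example}

The next example shows that the balanced type needs some bound on the height.

\begin{example}
Let $R=\Z$, $r=1$ and $\tau_1=1$. Let $\mu_D$ give weight $1/3$ to each coordinate of a vector $c\in\Z^3$. Two random elements have the form $u\cdot c$ and $u'\cdot c$, where $u,u'\in\Z_{\geq0}^3$ have coordinate sum $D+1$.

Assign distinct primes $p>D+1$ to the $O(D^4)$ pairs $(u,u')$, so that their product $Q$ has $\log Q\ll D^4\log D$. Modulo each $p$, require $c$ to be a fixed non-zero vector orthogonal to $u$ and $u'$. This vector is not a multiple of $(1,1,1)$. So the congruences have a solution $c=O(Q^2)$ with $\gcd(c_2-c_1,c_3-c_1)=1$. Then \eqref{balance} holds with $\eta=1/3$ and $\log H\ll D^4\log D$, but the two random elements are never coprime.
\end{example}

\section{Proof of Theorem \ref{main}}\label{proof}

We first compare $\mu_D$ with a fixed distribution on $\{0,\pm1\}$, by the Fourier method of Hal\'asz \cite{Ha}; see also \cite[Chapter 7]{TV}. Let $\omega_1,\omega_2,\dots$ be independent, each equal to $1$ with probability $\eta/8$, to $-1$ with probability $\eta/8$, and otherwise to $0$. For elements $u_j$ of a field $\kappa$ put
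\[\theta(u_1,\dots,u_L)=\Pr(\omega_1u_1+\dots+\omega_Lu_L=0).\]

\begin{lemma}\label{fourier}
Let $\kappa$ have characteristic $p\geq0$.
\begin{enumerate}[\rm (i)]
\item Omitting some of the $u_j$ does not decrease $\theta$.
\item If the $\xi_j$ are independent with distribution $\mu_D$, then $\Pr(\sum\xi_ju_j=z)\leq\theta(u_1,\dots,u_L)$ for every $z\in\kappa$.
\item If the sequence contains $n$ disjoint blocks, each consisting of $b$ terms linearly independent over the prime field, then $\theta\ll_b(1/p+n^{-1/2})^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the additive group generated by the $u_j$. We integrate over its compact dual group with Haar probability measure. Put $s_\chi(u)=1-\re\chi(u)\in[0,2]$. Then
\begin{equation}\label{integral}
\theta=\int\prod_j\Bigl(1-\frac\eta4s_\chi(u_j)\Bigr)\,d\chi.
\end{equation}
Every factor lies in $[0,1]$, which gives (i).

Let $Y=\xi-\xi'$ be the difference of two independent coefficients. Its image in $\kappa$ is non-zero with probability at least $\eta$. Write $\E'$ for expectation conditional on this event. Since $|\E\chi(u)^\xi|^2=1-\E s_\chi(Yu)$, we get $|\E\chi(u)^\xi|\leq\exp(-\frac\eta2\E's_\chi(Yu))$. By Fourier inversion and Jensen's inequality,
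\[\Pr\Bigl(\sum\xi_ju_j=z\Bigr)\leq\E'\int\exp\Bigl(-\frac\eta2\sum_js_\chi(Yu_j)\Bigr)\,d\chi.\]
Multiplication by $Y$ is injective on $G$, so its dual is surjective and preserves Haar measure. We may therefore replace $Y$ by $1$. As $e^{-x}\leq1-x/2$ on $[0,1]$, this proves (ii).

For (iii), keep only the blocks and apply H\"older's inequality with exponent $n$ to \eqref{integral}. For each block, the integral of the $n$-th power of its factor is $\Pr(\omega_1+\dots+\omega_n=0\text{ in }\kappa)^b$, by linear independence. The function $\phi(x)=1-\frac\eta4(1-\cos2\pi x)$ decreases on $[0,1/2]$. Hence the last probability is at most $1/p+\int_0^1\phi^n\ll1/p+n^{-1/2}$.
\end{proof}

We apply this to the Lucas sequences $u_j(\alpha,\beta)=\sum_{i=0}^{j-1}\alpha^i\beta^{j-1-i}$. They are symmetric in $\alpha,\beta$ and satisfy
\begin{equation}\label{lucas}
u_{j+1}-\beta u_j=\alpha^j.
\end{equation}
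Write $\theta_L(\alpha,\beta)=\theta(u_1,\dots,u_L)$. The use of a lacunary subsequence in the next proof is familiar from work on random polynomials, such as \cite{BV}.

\begin{lemma}\label{decay}
For every integer $B\geq1$ there are an integer $E\geq1$ and a constant $C_1\geq1$ with the following property. Suppose that $\kappa$ has characteristic zero and $\alpha^{E+1}\neq\alpha$, or that $\kappa$ has characteristic $p>0$ and $\alpha$ is transcendental over $\F_p$. Then $\theta_L(\alpha,\beta)\leq C_1L^{-B}$ for all $\beta\in\kappa$ and $L\geq1$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is generated by $\alpha$ and $\beta$. Let $E$ be a common multiple of the orders of the roots of unity of degree less than $4B$ over $\Q$.

Suppose first that the characteristic is zero and $4B\leq[\Q(\alpha):\Q]\leq\infty$. If $V$ is the $\Q$-span of $4B+1$ consecutive terms $u_j$, then $V+\beta V$ contains $4B$ consecutive powers of $\alpha$, by \eqref{lucas}. So $\dim V\geq2B$, and Lemma \ref{fourier}(iii) applies with $b=2B$ and $n=\lfloor L/(4B+1)\rfloor$.

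In all other cases $\kappa$ has an absolute value with $|\alpha|\geq\lambda_0$, where $\lambda_0>1$ depends only on $B$. If $\alpha$ is transcendental over $\F_p$, or is a non-integral algebraic number, take a non-archimedean absolute value with $|\alpha|=2$. If $\alpha$ is an algebraic integer, use Kronecker's theorem together with the finiteness of the set of algebraic integers of degree less than $4B$ whose conjugates have modulus at most $2$.

By symmetry we may assume $\lambda=|\alpha|\geq|\beta|$, still with $\lambda\geq\lambda_0$. Then $|u_j|\leq L\lambda^{j-1}$ for $j\leq L$. By \eqref{lucas}, one of any two consecutive indices satisfies $|u_j|\geq\lambda^{j-1}/2$. Let $s$ be least with $\lambda_0^s\geq4L$. We can select $n\geq\lfloor L/(s+2)\rfloor$ such indices at mutual distance at least $s$. Each selected term is at least twice as large as the previous one, so these terms satisfy no non-trivial relation with coefficients $0,\pm1$. By Lemma \ref{fourier}(i), $\theta_L\leq(1-\eta/4)^n\ll L^{-B}$.
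\end{proof}

For a point $x=(x_1,\dots,x_m)$ of $\A^m$, with coordinates in a field, define
\[\rho_L(x)=\min_{1\leq i\leq m}\ \max_{\beta\in\{0,x_1,\dots,x_m\}}\theta_L(x_i,\beta).\]
Put $\rho^*(x)=\rho_D(x)$ in the balanced case and $\rho^*(x)=\min(\rho_D(x),1/p(x)+1/H)$ in the uniform case. The number $\rho_L(x)$ does not increase with $L$. If $x$ lies in the closure of $y$, then an integer polynomial vanishing at $y$ vanishes at $x$, so $\rho^*(y)\leq\rho^*(x)$.

The second and third maps in the next lemma are needed only in Section \ref{infinite}.

\begin{lemma}\label{atoms}
Let $x,x',\delta\in\kappa^r$ with $x'\neq x$ and $\delta\neq0$. Let $\lambda(F)$ be one of
\[F(x),\qquad F(x)-F(x'),\qquad\sum_i\delta_i\frac{\partial F}{\partial t_i}(x).\]
For a random polynomial $F$ and any $z\in\kappa$, the probability that $\lambda(F)=z$ is at most $\rho^*(x)$, $\rho^*(x,x')$ and $\rho^*(x)$, respectively.
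\end{lemma}

\begin{proof}
Fix $i$ and let $1\leq j\leq D$. In the first case $\lambda(t_i^{j-1})=u_j(x_i,0)$. Consider the other two, putting $x'=x$ in the third. If $\lambda(t_i)\neq0$, we use $\lambda(t_i^j)=\lambda(t_i)u_j(x_i,x_i')$. If $\lambda(t_i)=0$, we choose $l$ with $\lambda(t_l)\neq0$ and use $\lambda(t_lt_i^{j-1})=\lambda(t_l)u_j(x_i,0)$.

Condition on the coefficients of all other monomials. By Lemma \ref{fourier}(ii), the probability is at most $\theta_D(x_i,\beta)$ for one of the permitted $\beta$. The same holds for $x_i'$, by symmetry. This gives the bound $\rho_D$. In the uniform case, the coefficient of a single monomial on which $\lambda$ is non-zero gives the bound $1/p+1/H$.
\end{proof}

Fix an irreducible closed set $W\subseteq\A^m$ of dimension $w\geq1$. Take $B=2w+2$ in Lemma \ref{decay}, and put
\[\Sigma=V(t_1^{E+1}-t_1,\dots,t_m^{E+1}-t_m),\qquad L(\delta)=\lceil(2C_1/\delta)^{1/B}\rceil.\]
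The following count takes the place of equidistribution.

\begin{lemma}\label{count}
For $0<\delta\leq1$, the number of closed points $x\in W\setminus\Sigma$ with $\rho_{L(\delta)}(x)\geq\delta$ is $\ll\delta^{-w-1/2}$.
\end{lemma}

\begin{proof}
Put $L=L(\delta)$. We construct random finite families $T_0=\{W\},T_1,\dots,T_w$ of irreducible closed sets. At step $s$, take a new independent copy of $(\omega_j)$ and form the polynomials
\[c_{i,\beta}=\sum_{j\leq L}\omega_ju_j(t_i,\beta),\qquad1\leq i\leq m,\quad\beta\in\{0,t_1,\dots,t_m\}.\]
Let $T_s$ consist of the closed points belonging to $T_{s-1}$ and the components of all the sets $\Gamma\cap V(c_{i,\beta})$ with $\Gamma\in T_{s-1}$. Since $\deg c_{i,\beta}<L$ and $\|c_{i,\beta}\|\leq L^2$, Lemma \ref{bezout} gives $|T_w|\ll L^w\ll\delta^{-1/2}$ for every outcome.

Let $x$ be one of the points to be counted. Suppose that $x\in\Gamma\in T_{s-1}$, where $\dim\Gamma\geq1$, and let $\gamma$ be the generic point of $\Gamma$. It is not closed and does not lie in $\Sigma$, so some coordinate $\gamma_i$ satisfies the hypothesis of Lemma \ref{decay}. For this $i$ there is $\beta$ with $\Pr(c_{i,\beta}(x)=0)\geq\delta$, whereas $\Pr(c_{i,\beta}(\gamma)=0)\leq C_1L^{-B}\leq\delta/2$. So, with conditional probability at least $\delta/2$, the point $x$ lies on a member of $T_s$ of dimension less than $\dim\Gamma$.

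It follows that $\{x\}\in T_w$ with probability at least $(\delta/2)^w$. The sum of these probabilities over $x$ is at most $\E|T_w|\ll\delta^{-1/2}$.
\end{proof}

We can now show that $w+1$ random equations rarely have a solution of large norm on $W$.

\begin{proposition}\label{tail}
Let $W\subseteq\A^m$ be irreducible and closed, of dimension $w$. For every $D$, suppose given a finite probability space with algebras of events $\cF_0\subseteq\dots\subseteq\cF_{w+1}$. For $1\leq i\leq w+1$, let $g_i\in\Z[t]$ be $\cF_i$-measurable and let $U_i$ be an $\cF_{i-1}$-measurable open subset of $W$. Assume that, for a constant $C_0$,
\begin{enumerate}[\rm (a)]
\item $\deg g_i\leq C_0D$, $\|g_i\|\leq(DH)^{C_0}$ and $|g_i(0)|\leq H^{C_0}$;
\item $\Pr(g_i(x)=0\mid\cF_{i-1})\leq C_0\rho^*(x)$ whenever $x\in U_i$, closed or not.
\end{enumerate}
Call $x$ \emph{bad} if $x\in U_i$ and $g_i(x)=0$ for all $i$. Then
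\[\lim_{M\to\infty}\limsup_{D\to\infty}\Pr\bigl(\text{some closed $x\notin O_\mu$ with $\N(x)>M$ is bad}\bigr)=0.\]
\end{proposition}

\begin{proof}
We may assume that $w\geq1$. Put $\varepsilon_0=2C_1D^{-B}$.

\smallskip
\emph{Step 1: an estimate from B\'ezout's inequality.} Let $W'\subseteq W$ be irreducible and closed, with $\dim W'\leq w+1-j$, where $j=1$ or $2$. We claim that
\begin{equation}\label{chain}
\Pr\bigl(\text{some $x\in W'$ with $\rho^*(x)\leq\varepsilon$ is bad}\bigr)\ll\sigma(W')(D+\log H)^w\varepsilon^j,
\end{equation}
and that the right side can be replaced by $\deg(W')D^w\varepsilon^j$ if $W'$ lies over a prime. The implied constants are independent of $W'$ and $\varepsilon$.

Consider chains $W'=\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ in which $\Gamma_i$ is a component of $\Gamma_{i-1}\cap V(g_i)$. Say that a chain \emph{stalls} at $i$ if the generic point $\gamma$ of $\Gamma_{i-1}$ satisfies $\gamma\in U_i$, $\rho^*(\gamma)\leq\varepsilon$ and $g_i(\gamma)=0$. A point $x$ as in \eqref{chain} lies on $\Gamma_{w+1}$ for some chain. All generic points of this chain lie in every $U_i$ and have $\rho^*\leq\varepsilon$. So at each step the chain either stalls or drops in dimension, and it stalls at least $j$ times.

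Fix a set $J$ of $j$ indices. Let $S_i$ be the sum of $\sigma(\Gamma_i)$ over the chains of length $i$ which stall at every index in $J\cap[1,i]$. For $i\in J$, condition (b) gives $\E(S_i\mid\cF_{i-1})\leq C_0\varepsilon S_{i-1}$. For $i\notin J$, Lemma \ref{bezout} gives $S_i\ll(D+\log H)S_{i-1}$. Since $S_{w+1}$ is either $0$ or at least $1$, Markov's inequality and summation over $J$ prove \eqref{chain}. Over a prime, use $\deg$ in place of $\sigma$.

\smallskip
\emph{Step 2: closed points with $\rho_D(x)\leq\varepsilon_0$.} If $\log H\leq D$, the probability that one of them is bad is $\ll D^{w-B}$ by \eqref{chain}. Suppose that $\log H>D$ and $D$ is large, so that the type is uniform. The components of the fibre of $W$ over $p$ have bounded total degree. For large $p$, this fibre has dimension at most $w-1$. We apply Step 1 in three ranges of $p=p(x)$.
\begin{itemize}
\item The range $p\geq H$ contributes $\ll(\log H)^w/H$, on taking $W'=W$, $j=1$ and $\varepsilon=2/H$.
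\item Each $p$ with $D^{w+1}<p<H$ contributes $\ll D^w/p^2$, on taking the components of the fibre, $j=2$ and $\varepsilon=2/p$. The sum is $\ll1/D$.
\item Each $p\leq D^{w+1}$ contributes $\ll D^{w-B}$, on taking the components of the fibre, $j=1$ and $\varepsilon=\varepsilon_0$. The sum is $\ll1/D$.
\end{itemize}
In every case the contribution tends to $0$.

\smallskip
\emph{Step 3: closed points outside $\Sigma$ with $\rho_D(x)>\varepsilon_0$.} By (b), a given point is bad with probability $\ll\rho_D(x)^{w+1}$. If $\delta\geq\varepsilon_0$, then $L(\delta)\leq D$, so $\rho_D\leq\rho_{L(\delta)}$. By Lemma \ref{count}, the points with $\delta\leq\rho_D(x)<2\delta$ therefore contribute $\ll\delta^{1/2}$.

Fix $\delta_1\in(0,1)$. Summing over $\delta=2^i\varepsilon_0<\delta_1$, we find that the points with $\rho_D(x)<\delta_1$ contribute $\ll\delta_1^{1/2}$. For $D\geq L(\delta_1)$, the remaining points satisfy $\rho_{L(\delta_1)}(x)\geq\delta_1$. So they lie in a finite set independent of $D$, and are excluded by taking $M$ large. Now let $\delta_1\to0$.

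\smallskip
\emph{Step 4: points of $\Sigma$.} Apart from finitely many closed points, $W\cap\Sigma$ is a finite union of curves $\Gamma=\Spec\Z[\gamma]$, where each coordinate of $\gamma$ is $0$ or a complex root of unity. Such a curve has a bounded number of points over each prime, all of bounded degree.

If $\Gamma\neq O$, some coordinate $\alpha$ vanishes nowhere on $\Gamma$. By \eqref{lucas}, one of any two consecutive terms $u_j(\alpha,\beta)$ is non-zero, so Lemma \ref{fourier}(iii) gives $\rho_D(x)\ll1/p(x)+D^{-1/2}$ on $\Gamma$. Put $h=\log(DH)$, with $\varepsilon=D^{-1/2}$ in the balanced case and $\varepsilon=\min(D^{-1/2},1/H)$ in the uniform case. The curve $\Gamma=O$ matters only in the uniform case, and for it we put $h=\log H$ and $\varepsilon=1/H$. In all cases
\[\rho^*(x)\ll1/p(x)+\varepsilon\quad\text{on $\Gamma$},\qquad\varepsilon h\to0,\]
and by (a) the conjugates of the algebraic integer $g_1(\gamma)$ have modulus at most $e^{C_0h}$.

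The points over a prime $p\leq1/\varepsilon$ contribute $\ll p^{-2}$, since there are at least two equations. Restricted to $\N(x)>M$, the sum of these bounds tends to $0$ as $M\to\infty$.

If $\Gamma$ contains a bad point, then $\gamma\in U_1$. The probability that $\gamma\in U_1$ and $g_1(\gamma)=0$ is $\ll\varepsilon$. If $g_1(\gamma)\neq0$, its norm has $\ll h$ prime factors, so $g_1$ vanishes at $\ll h$ points of $\Gamma$. Given $\cF_1$, each of them with $p(x)>1/\varepsilon$ is bad with probability $\ll\varepsilon$. So the points with $p(x)>1/\varepsilon$ contribute $\ll\varepsilon h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $a_j=F_j(\tau)$ and let $\mathfrak a$ be the ideal generated by the $f_i(a)$. Consider the event that $\mathfrak a$ lies in no maximal ideal belonging to $O_\mu$ and in no maximal ideal of norm at most $M$. The first requirement depends only on the constant terms. By Lemma \ref{equi} and the Chinese Remainder Theorem, the event has probability
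\[b_D\prod_{\m\notin O_\mu,\ \N(\m)\leq M}\bigl(1-\nu(\m)\N(\m)^{-n}\bigr)+o(1).\]
Letting $M\to\infty$ gives the upper bound, and proves the theorem if the infinite product is zero.

Assume that the product is positive. Let $Z\subseteq\A^{r+n}$ be the closure of the part of $V(f_1,\dots,f_s)$ lying over $\Spec R\setminus O_\mu$. By Lemma \ref{dimension}, $\dim Z<n$. It suffices to prove, for every closed $Z\subseteq\A^{r+n}$ of dimension less than $n$, that the probability of
\[(x,F_1(x),\dots,F_n(x))\in Z\quad\text{for some closed $x\notin O_\mu$ with $\N(x)>M$}\]
tends to $0$ as first $D$ and then $M$ tends to infinity. We use Noetherian induction, and may assume that $Z$ is irreducible.

Let $W\subseteq\A^r$ be the closure of the image of $Z$, with dimension $w$ and function field $\kappa(W)$. In the function field of $Z$, the number of $j$ such that $z_j$ is algebraic over $\kappa(W)(z_1,\dots,z_{j-1})$ is $n-(\dim Z-w)\geq w+1$. Choose such indices $j_1<\dots<j_{w+1}$. For each $i$ there is $\Phi_i\in\Z[t,z_1,\dots,z_{j_i}]$ which vanishes on $Z$ and whose leading coefficient $\Psi_i$ with respect to $z_{j_i}$ does not vanish identically on $Z$.

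The induction hypothesis disposes of $Z\cap V(\prod\Psi_i)$. For the rest of $Z$, put
\[g_i=\Phi_i(t,F_1,\dots,F_{j_i}),\qquad U_i=W\setminus V\bigl(\Psi_i(t,F_1,\dots,F_{j_i-1})\bigr).\]
Let $\cF_{i-1}$ be generated by the $F_j$ with $j<j_i$, and $\cF_{w+1}$ by all the $F_j$. Condition (a) of Proposition \ref{tail} holds because the $\Phi_i$ are fixed. For $x\in U_i$, the equation $g_i(x)=0$ confines $F_{j_i}(x)$ to at most $\deg\Phi_i$ values determined by $\cF_{i-1}$. So (b) follows from Lemma \ref{atoms}, and the proposition completes the proof.
\end{proof}

\section{Commutative algebras of infinite rank}\label{infinite}

In this section $R$ is an order in a number field $K$, and $A$ is any finitely generated commutative $R$-algebra. We fix generators $\tau$ of the ring $A$ and use them to define random elements of $A$ as in Definition \ref{random}.

\begin{theorem}\label{rings}
Let $(\mu,\tau)$ be admissible, and in the balanced case let $\mu_D$ be independent of $D$. For every $k\geq1$, independent random elements $a_1,\dots,a_k$ satisfy
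\[\lim_{D\to\infty}\Pr\bigl(R[a_1,\dots,a_k]=A\bigr)=P_k(A,R).\]
\end{theorem}

Two new phenomena appear. The conditions at different maximal ideals of $A$ are no longer independent, and a subalgebra may map onto every finite quotient without being equal to $A$.

Put $X=\Spec A$, and let $Y\subseteq\A^{2r}$ be the complement of the diagonal in $X\times_RX$. For $x\in X$ put $\Omega(x)=\Omega_{A/R}\otimes\kappa(x)$. We say that $a=(a_1,\dots,a_k)$ \emph{fails} at a closed point $x\in X$ if the $da_i$ do not span $\Omega(x)$. It \emph{fails} at a closed point $y\in Y$ if the two homomorphisms $A\to\kappa(y)$ agree on every $a_i$. Each condition depends only on the image of $a$ in a finite quotient of $A$, and prevents $a$ from generating that quotient. So failure also makes sense for a Haar-random $k$-tuple $\hat a$ in the profinite completion of $A$.

\begin{lemma}\label{criterion}
If $a$ fails nowhere and $A$ is integral over $S=R[a]$, then $S=A$. Moreover, $P_k(A,R)$ is the probability that $\hat a$ fails nowhere.
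\end{lemma}

\begin{proof}
Let $J$ be the kernel of $A\otimes_SA\to A$. Since there is no failure on $Y$, the ideal $J$ is nilpotent. Since there is none on $X$, we have $J/J^2=\Omega_{A/S}=0$. Hence $A\otimes_SA=A$. For every maximal ideal $\mathfrak n$ of $S$, the dimension of $A/\mathfrak nA$ over $S/\mathfrak n$ is thus equal to its own square, and so is at most $1$. As $A$ is a finite $S$-module, Nakayama's lemma gives $S=A$. The second claim follows by applying the first to the finite quotients of $A$.
\end{proof}

\begin{lemma}\label{positive}
Suppose that $P_k(A,R)>0$. Then $\dim Y\leq k-1$ and $\dim X\leq k$. For $c\geq1$, the closed set $X_c=\{x:\dim\Omega(x)\geq c\}$ is empty or has dimension at most $k-c$.
\end{lemma}

\begin{proof}
Let $x\in X_c$ be closed. Since $\kappa(x)$ is finite, the map $d:A\to\Omega(x)$ is surjective, so the $d\hat a_i$ are independent uniform vectors. Hence $c\leq k$, and $\hat a$ fails at $x$ with probability at least $\N(x)^{-(k-c+1)}$. These events are independent for different $x$, so their probabilities have a finite sum. By \eqref{zeta}, $\dim X_c\leq k-c$.

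Let $\p$ be a maximal ideal of $R$, let $q=\N(\p)^e$, and let $n=n(\p,e)$ be the number of closed points of $X$ over $\p$ of norm $q$. These points give $ne$ distinct $R$-homomorphisms $A\to\F_q$. If $\hat a$ fails nowhere, its $ne$ images in $\F_q^k$ are distinct. Its values at different closed points are independent and uniform. After $i$ points have been treated, the value at the next one must avoid $ie$ vectors. So the images are distinct with probability at most $\exp(-en(n-1)/(2q^k))$. Independence for different $(\p,e)$ gives
\begin{equation}\label{birthday}
\sum_{\p,e}e\,n(\p,e)\bigl(n(\p,e)-1\bigr)\N(\p)^{-ek}<\infty.
\end{equation}

Suppose that the fibre of $X$ over $\p$ has dimension $d\geq1$. By the Lang--Weil estimate \cite{LW}, $n(\p,e)\geq q^d/(2e)$ for all large multiples $e$ of a suitable integer. The corresponding terms of \eqref{birthday} are $\gg q^{2d-k}/e$, so $2d\leq k-1$. This inequality also holds if $d=0$.

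Suppose that the generic fibre has dimension $d$ and more than one geometric point. Choose a finite extension of $K$ over which its geometric components are defined. For all large $\p$ which split completely in it, the Lang--Weil estimate gives $n(\p,1)\geq\max(2,\N(\p)^d/2)$. The sum of $1/\N(\p)$ over these primes diverges, so \eqref{birthday} forces $2d+1\leq k-1$. If the generic fibre has at most one geometric point, then no component of $Y$ dominates $\Spec R$, and a dominant component of $X$ has dimension $1$.

These inequalities bound every component of $Y$ and of $X$ as claimed.
\end{proof}

\begin{lemma}\label{failures}
Suppose that $P_k(A,R)>0$. The probability that $a$ fails at a point of norm greater than $M$ tends to $0$ as first $D$ and then $M$ tends to infinity.
\end{lemma}

\begin{proof}
Write $a_i=F_i(\tau)$. By admissibility, neither $X$ nor $Y$ meets $O_\mu$. Let $W$ be the closure of a component of $Y$. Its dimension $w$ is at most $k-1$. Apply Proposition \ref{tail} with $g_i=F_i(t)-F_i(t')$ for $i\leq w+1$, and with $U_i$ the complement of the diagonal in $W$. Condition (b) is the second case of Lemma \ref{atoms}. This deals with $Y$.

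Write $X$ as a finite union of irreducible locally closed sets $T=W\setminus V(h)$ such that the restriction of $\Omega_{A/R}$ to the reduced scheme $T$ is free. Fix one of them, on which the rank is $c\geq1$. Then $w=\dim W\leq k-c$. Expressing the $d\tau_l$ in a basis and clearing powers of $h$, we obtain derivations $\partial_1,\dots,\partial_c$ of $\Z[t]$. They are linearly independent at every point of $T$, and $a$ fails at a closed point $x\in T$ exactly when the $k\times c$ matrix $(\partial_bF_i(x))$ has rank less than $c$.

In that event at least $k-c+1\geq w+1$ rows lie in the span of the preceding rows. Choose $w+1$ of them. For each chosen row, take a non-zero minor $\Delta$ of maximal size in the preceding rows, the empty minor being $1$. Its size is less than $c$. Border it by the chosen row and one more column. The resulting minor $g$ vanishes at $x$.

There are finitely many ways to select all these rows and columns. Fix one, and regard the minors as random polynomials. We apply Proposition \ref{tail} to the $w+1$ bordered minors $g$ and the sets $U=T\setminus V(\Delta)$, exposing the $F_i$ in order. At a point of $U$, given the preceding rows, $g$ is a non-trivial linear combination of the $\partial_bF_i$ in the chosen row. So (b) is the third case of Lemma \ref{atoms}. Condition (a) is clear; note that $g(0)$ involves only the linear coefficients of the $F_i$.
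\end{proof}

It remains to control the behaviour at infinity.

\begin{lemma}\label{finite}
If $\dim A\leq k$, then $A$ is integral over $\Z[a]$ with probability tending to $1$.
\end{lemma}

\begin{proof}
Integrality can be checked modulo each minimal prime, so we may assume that $A$ is a domain. If $A$ is not integral over $\Z[a]$, its fraction field has a valuation $v$ with $v(a_i)\geq0$ for all $i$ and $\min_lv(\tau_l)<0$. By symmetry it suffices to exclude valuations for which the minimum is attained at $l=1$. In particular we may assume $\tau_1\neq0$. Put
\[\pi=1/\tau_1,\qquad\tau'=(\pi,\pi\tau_2,\dots,\pi\tau_r),\qquad A'=\Z[\tau'],\qquad s_i=\pi^Da_i.\]
Then $\dim A'\leq k$. Moreover $s_i=F_i'(\tau')$, where $F_i'$ is obtained by permuting the coefficients of $F_i$. So the $s_i$ are independent random elements of $A'$. We will show that, with probability tending to $1$,
\begin{equation}\label{star}
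\pi^{D-1}\in(s_1,\dots,s_k)A'_\m\quad\text{for every maximal ideal $\m\ni\pi$ of $A'$.}
\end{equation}
This suffices. Indeed, a valuation as above is non-negative on $A'_\m$ for some such $\m$ and satisfies $v(s_i)\geq Dv(\pi)>0$, which contradicts \eqref{star}.

Only maximal ideals containing all the $s_i$ need attention. The components $W$ of $V(\pi)\subseteq\Spec A'$ have dimension at most $k-1$. Apply Proposition \ref{tail} to them, with $g_i=F_i'$ and $U_i=W$. Outside an event of arbitrarily small probability, each such $\m$ has bounded norm or lies in $O_\mu$. It therefore contains one of finitely many proper ideals $J\ni\pi$ of the following two kinds:
\begin{enumerate}[\rm (1)]
\item $J$ is a maximal ideal outside $O_\mu$;
\item $J=(\tau')$ and the type is balanced.
\end{enumerate}
By Nakayama's lemma, it is enough to show that $J^L\subseteq(s_1,\dots,s_k)+J^{L+1}$ with probability close to $1$, for a large fixed $L$ and all large $D$.

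Let $\hat A$ be the $J$-adic completion of $A'$. It is Noetherian of dimension at most $k$, and $J$ lies in its Jacobson radical. Modulo each power of $J$, the $s_i$ converge in distribution to independent elements $\hat s_i\in\hat A$. In case (1) these are Haar-random, by Lemma \ref{equi}. In case (2) they are power series in $\tau'$ whose coefficients are independent with the fixed distribution $\mu_D$.

We claim that $\Pr(\hat s_i\in Q)=0$ for every prime $Q$ of $\hat A$ not containing $J$. In case (1), $Q$ is a closed subgroup of infinite index. In case (2), the image $\alpha$ of some $\tau_l'$ in the domain $\hat A/Q$ is neither zero nor a unit. So it satisfies the hypothesis of Lemma \ref{decay}. Conditioning on all coefficients except those of $1,\tau_l',\dots,(\tau_l')^{n-1}$, we bound the probability by $\theta_n(\alpha,0)$, which tends to $0$ as $n\to\infty$.

Apply the claim successively to the minimal primes over $(\hat s_1,\dots,\hat s_{i-1})$ which do not contain $J$. We find that, almost surely, every prime containing $\hat s_1,\dots,\hat s_i$ but not $J$ has height at least $i$. A prime of height at least $k$ is maximal, and so contains $J$. Hence, almost surely, $(\hat s_1,\dots,\hat s_k)$ contains a power of $J$. This is what we needed.
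\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
A generating tuple generates every finite quotient. By Lemma \ref{equi}, the upper limit is therefore at most $P_k(A,R)$, and we may assume that $P_k(A,R)>0$. By Lemmas \ref{equi} and \ref{criterion}, the probability that $a$ fails at no point of norm at most $M$ has a limit which is at least $P_k(A,R)$. Now apply Lemmas \ref{positive}, \ref{failures} and \ref{finite}. With probability at least $P_k(A,R)-o(1)$, the tuple fails nowhere and $A$ is integral over $R[a]$. In that event $R[a]=A$ by Lemma \ref{criterion}.
\end{proof}

\begin{corollary}
Let $\mu$ have uniform type, and let $I_e(q)$ be the number of monic irreducible polynomials of degree $e$ over $\F_q$. The probability that $k$ random polynomials generate the ring $\Z[t]$ tends to $0$ if $k\leq3$. If $k\geq4$, it tends to
\[\frac1{\zeta(k-1)}\prod_p\prod_{e\geq1}\ \prod_{0\leq i<I_e(p)}\frac{e\,(I_e(p^k)-i)}{p^{ke}}>0.\]
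\end{corollary}

\begin{proof}
Here $\dim Y=3$, so the limit is $0$ for $k\leq3$ by Lemma \ref{positive}. Let $k\geq4$. The values and the derivatives of $\hat a$ at the closed points of $X$ are all independent and uniform. There is no failure on $X$ with probability $\prod_x(1-\N(x)^{-k})=\zeta(k-1)^{-1}$. There is none on $Y$ exactly when, for all $p$ and $e$, the $I_e(p)$ points of norm $p^e$ are sent to distinct Frobenius orbits of length $e$ in $\F_{p^e}^k$. There are $I_e(p^k)\geq I_e(p)$ such orbits, which gives the formula.

All factors are positive. For given $p$ and $e$, their differences from $1$ add up to at most $p^{2-k}$ if $e=1$, and to at most $p^{e(2-k)}+2p^{e(1-k/2)}$ if $e\geq2$. These bounds have a finite sum, so the product is positive.
\end{proof}

Unlike Theorem \ref{algebras}, Theorem \ref{rings} does not hold over all finitely generated base rings.

\begin{example}
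Let $R=\Z[x]$, $A=\Z[x,x^{-1}]$ and $\tau=(x,x^{-1})$, with $\mu$ of uniform type. The ring $R$ maps onto every finite quotient of $A$, so $P_1(A,R)=1$. With probability tending to $1$, the coefficient of $x^{-D}$ in a random element $a$ is non-zero and divisible by some prime $p$. For a suitable $u\in\{0,1\}$, the polynomial $x^D(a-u)$ is non-zero modulo $p$. By its Newton polygon, it has a $p$-adic root $x_0$ with $0<|x_0|<1$. All elements of $R[a]$ take integral values at $x_0$, while $x^{-1}$ does not. So the probability that $R[a]=A$ tends to $0$.
\end{example}

Theorems \ref{algebras} and \ref{rings} suggest a common generalization over $\Z$, which we have not been able to prove.

\begin{question}\label{open}
Let $A$ be a non-commutative ring which is a finitely generated module over a finitely generated central subring, and choose random elements as in Theorem \ref{algebras}. Does the probability that $k$ of them generate $A$ \emph{as a ring} tend to $P_k(A,\Z)$?
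\end{question}

\end{document}
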